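# Distribution Functions and Condensation of $n\ge g$ Quantum Particles with Labeled or Identical Sub-states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution function for $n\ge g$ particles is extended, exactly and at every degeneracy, to levels whose sub-states are identified by an arbitrary permutation group. Labeled and identical sub-states, the second and fourth rows of the twelvefold way, are shown to be the two extreme cases. For every group, spectrum and particle number, the canonical condensate is determined with an explicit error bound. In a cube of side $L$, the inclusion constraint permits Bose-Einstein condensation (BEC) at every density above that of the compulsory background. With identical sub-states the thermal cloud saturates at $N_c\sim C(L/\lambda)^{8/3}$, where $\lambda$ is the thermal wavelength and $C$ is given by an Euler product. At fixed density, the whole excess over the background then condenses at every temperature, and the entropy is $S\sim(5\pi/27)k_B(L/\lambda)^2\ln(L/\lambda)$. Intermediate groups realize every exponent between $8/3$ and $3$.

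## I. Introduction

A quantum distribution function is fixed by the rule for counting the ways in which $n$ particles can share the $g$ sub-states of a level. Akhanjee [1] organized these rules by the twelvefold way [2] and studied the case in which no sub-state is empty. He obtained $n^I=n^B+g$, where $n^B$ is the Bose-Einstein distribution, and concluded that the permanent background prevents a complete BEC. The fourth row of the table, where the sub-states are identical, was left open. (The "inclusion statistics" of Ref. [3] is a different model.)

Identical sub-states had been considered by Niven [4]. A sequel to Ref. [1] treated the unrestricted entry of the fourth row in the two limits $g\ll n$ and $g\ge n$ [5]. From the second limit it inferred an infrared divergence for massive particles in three dimensions and an entropy $S\propto\sqrt N$. It posed the crossover, and the existence of a sharp ground-state transition, as open problems.

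This paper settles these questions for identical particles. Table 1 lists the exact distributions, with
$$u=\beta(\varepsilon-\mu)>0,\qquad b(u)=\frac1{e^u-1}.$$
The generating functions behind the table are classical. The new results are the comparison (7), the condensate bound (11), the laws (15), (17) and (18) for identical sub-states, and the solution of the three-dimensional gas in Sec. V.

**Table 1.** Microstate count and mean occupation for identical particles.

| Sub-states | Arbitrary | At most one per sub-state | At least one per sub-state |
|---|---|---|---|
| Labeled | $\binom{g+n-1}{n}$; $\ g\,b(u)$ | $\binom gn$; $\ g/(e^u+1)$ | $\binom{n-1}{g-1}$; $\ g+g\,b(u)$ |
| Identical | $p_{\le g}(n)$; $\ \sum_{k=1}^gk\,b(ku)$ | $1$ if $n\le g$; $\ b(u)-(g+1)b((g+1)u)$ | $p_g(n)$; $\ g+\sum_{k=1}^gk\,b(ku)$ |

The middle column contains the Fermi-Dirac and Gentile distributions and will not be needed.

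## II. Unrestricted sorting with identified sub-states

Let $G\subseteq S_g$ be a group of permutations of the sub-states. Two occupation vectors count as one microstate if an element of $G$ maps one to the other. The number $t^G(n)$ of microstates is the dimension of the $G$-invariant part of the $n$-boson space of the level. The trivial group gives $\binom{g+n-1}{n}$, and $S_g$ gives $p_{\le g}(n)$.

A vector is fixed by $w\in G$ exactly when it is constant on the cycles of $w$. Orbit counting [6] therefore gives
$$\mathcal Z^G(u)=\sum_nt^G(n)e^{-nu}=\frac1{|G|}\sum_{w\in G}W_w,\qquad W_w=\prod_{\ell\in w}\frac1{1-e^{-\ell u}},\tag{1}$$
where $\ell$ runs over the cycle lengths of $w$, with multiplicity. The mean occupation $-\partial_u\ln\mathcal Z^G$ is
$$n^G(u)=\frac{\sum_wW_w\sum_{\ell\in w}\ell\,b(\ell u)}{\sum_wW_w}.\tag{2}$$

For $G=S_g$, transposition turns a partition with at most $g$ parts into one with parts of size at most $g$. Hence $\mathcal Z^{S_g}=\prod_{k=1}^g(1-e^{-ku})^{-1}$. The level behaves as $g$ independent Bose modes, the $k$th of which carries $k$ particles per quantum, and its occupation is
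$$n^P(u)=\sum_{k=1}^gk\,b(ku).\tag{3}$$

Put $\varphi(t)=t\,b(t)$ and $D(x)=\int_0^x\varphi(t)\,dt$. Then $n^P=u^{-1}\sum_k\varphi(ku)$, and $\varphi$ decreases from 1. Comparing the sum with the integral gives
$$\frac{D(gu)}{u^2}-\frac1u\le n^P(u)\le\frac{D(gu)}{u^2}\le\min\left(\frac gu,\frac{\pi^2}{6u^2}\right).\tag{4}$$
The two entries of the minimum are the limiting forms found in Ref. [5], which has $g-1$ in the first because it computes a most probable value. The crossover occurs at $gu\approx1$. The function $D$ also governs Szekeres' asymptotic formula for $p_{\le g}(n)$ [7].

Two variance estimates will be needed. Let $v(u)=1/[4\sinh^2(u/2)]$ be the variance of one Bose mode. The function $\psi(t)=t^2v(t)$ decreases from 1 and has integral $\pi^2/3$. Thus, for $G=S_g$,
$$\operatorname{Var}n=u^{-2}\sum_{k=1}^g\psi(ku)\le\min\left(\frac g{u^2},\frac{\pi^2}{3u^3}\right).\tag{5}$$
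For general $G$, Eq. (1) exhibits the law of $n$ as a mixture over $w$. Since $\ell\,b(\ell u)\le b(u)$ and $\ell^2v(\ell u)\le v(u)$, each component has mean at most $g\,b(u)$ and variance at most $g\,v(u)$. As $b^2\le v$,
$$\operatorname{Var}n\le g\,v+g^2b^2\le2g^2v(u).\tag{6}$$

The bound on the component means also shows that $n^G\le g\,b(u)$. For a lower bound we use Chevalley's theorem [8]. As a graded representation of $S_g$, the polynomial ring in $g$ variables is the tensor product of the symmetric polynomials with a graded copy of the regular representation. Taking $G$-invariants gives
$$\mathcal Z^G(u)=\mathcal Z^{S_g}(u)\,R(e^{-u}),$$
where $R$ is a polynomial with nonnegative coefficients, $R(0)=1$ and $R(1)=g!/|G|$. So $n^G-n^P=xR'(x)/R(x)\ge0$ at $x=e^{-u}$, and
$$\boxed{\;n^P(u)\le n^G(u)\le n^B(u)=g\,b(u)\;}\tag{7}$$
Equality holds on the left only for $S_g$, and on the right only for the trivial group.

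## III. $n_j\ge g_j$: the inclusion constraint for any group

Removing one particle from every sub-state commutes with $G$. It maps the microstates with no empty sub-state bijectively onto the unrestricted microstates with $n-g$ particles. The constrained partition function is therefore $e^{-gu}\mathcal Z^G(u)$, the variance is unchanged, and the mean occupation is
$$\boxed{\;n_j^{I,G}=g_j+n^{G}\big(\beta(\varepsilon_j-\mu)\big)\;}\tag{8}$$
The trivial group recovers the distribution of Ref. [1]. The group $S_{g_j}$ gives the entry $p_g(n)$ of the table,
$$n_j^{I,S_{g_j}}=g_j+\sum_{k=1}^{g_j}\frac{k}{e^{k\beta(\varepsilon_j-\mu)}-1}.\tag{9}$$

The constrained and unrestricted gases can now be treated together. As in Ref. [1], the constrained gas requires an energy cutoff $\Omega$, and its background contains $N_b=\sum_{\varepsilon_j\le\Omega}g_j$ particles. For the unrestricted gas $N_b=0$, and $\Omega=\infty$ is allowed if $\sum_jg_je^{-\beta\varepsilon_j}<\infty$. Below, all occupations are counted above the background, and $N'=N-N_b\ge0$.

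## IV. Thermodynamics

### A. The condensate at fixed particle number

Take a nondegenerate ground level $\varepsilon_0=0$, and assign any group $G_j$ to each excited level. Let $N_0$ be the occupation of the ground level and $Y$ that of all excited levels together. For $\theta\ge0$, let $\mathbb P_\theta$ be the grand canonical law of the excited levels, with $u_j=\beta\varepsilon_j+\theta$. Define
$$N_c=\mathbb E_0Y=\sum_{j\ge1}n^{G_j}(\beta\varepsilon_j),\qquad\sigma^2=\sup_{\theta\ge0}\operatorname{Var}_\theta Y.\tag{10}$$

The ground level has one state of zero energy for each value of $N_0$. The canonical ensemble is therefore $\mathbb P_0$ conditioned on $Y\le N'$, with $N_0=N'-Y$. Chatterjee and Diaconis use this representation for ordinary bosons [9].

Fix $r>0$, and let $B$ be the event $|N_0-(N'-N_c)_+|>r$, where $x_+=\max(x,0)$. There are two cases.

*Case $N'\ge N_c+r/2$.* The event $|Y-N_c|\le r/2$ implies $Y\le N'$ and excludes $B$. By Chebyshev's inequality its $\mathbb P_0$-probability is at least $1-4\sigma^2/r^2$. Conditioning on $Y\le N'$ can only increase this probability.

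*Case $N'<N_c+r/2$.* Now $B$ implies $N_0>r$, that is, $Y<N'-r$. This is impossible unless $N'>r$. The mean $\mathbb E_\theta Y$ decreases continuously from $N_c$ to 0, so we can choose $\theta$ with $\mathbb E_\theta Y=N'-r/2$. Passing from $\mathbb P_0$ to $\mathbb P_\theta$ multiplies the weights by the decreasing function $e^{-\theta Y}$. Hence
$$\mathbb P_0(Y<N'-r\mid Y\le N')\le\mathbb P_\theta(Y<N'-r\mid Y\le N')\le1-\mathbb P_\theta(N'-r\le Y\le N')\le\frac{4\sigma^2}{r^2}.$$

In both cases $B$ has canonical probability at most $\min(1,4\sigma^2/r^2)$. Integration over $r$ gives, for every $N\ge N_b$,
$$\boxed{\;\Big\langle\,\big|N_0-(N-N_b-N_c)_+\big|\,\Big\rangle\le4\sigma\;}\tag{11}$$
The transition is therefore sharp whenever $\sigma\ll N_c$.

### B. The critical number for identical sub-states

For the rest of Sec. IV take $G_j=S_{g_j}$. Let $\varepsilon_j=j\Delta$ and $g_j=X_jj^{\alpha-1}$ for $j\ge1$, where $\alpha>1$ and $g_j=0$ is allowed. We assume that

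* $\sum_{j\le x}X_j^2=O(x)$;
* the empirical distribution of $X_1,\dots,X_x$ converges, as $x\to\infty$, to the law of a random variable $X$ with $\Pr(X>0)>0$.

We let $h=\beta\Delta\to0$ with $\beta\Omega$ bounded below, and write
$$M=h^{-1/\alpha},\qquad\gamma=2-\frac1\alpha.$$
The crossover $g_ju_j\approx1$ occurs at $j\approx M$, far below the cutoff.

Let $Y_s$ be the occupation of the levels $1\le j\le sM$, for $0<s\le\infty$. We first show that, for $\theta=ahM$ with fixed $a\ge0$,
$$h^\gamma\,\mathbb E_\theta Y_s\to F(a,s)=\int_0^s\frac{\mathbb E\,D\big(Xy^{\alpha-1}(y+a)\big)}{(y+a)^2}\,dy.\tag{12}$$
With $y=j/M$ we have $u_j=hM(y+a)$ and $g_ju_j=X_jy^{\alpha-1}(y+a)$. Fix a small $\delta>0$ and use Eq. (4) in three ranges.

1. The levels $j<\delta M$ contribute at most $\sum g_j/(hj)=O(\delta^{\alpha-1}h^{-\gamma})$, by partial summation.
2. The levels $j>M/\delta$ contribute at most $\sum\pi^2/(6h^2j^2)=O(\delta h^{-\gamma})$.
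3. In between, replacing $n^P(u_j)$ by $D(g_ju_j)/u_j^2$ costs $\sum1/u_j=O(h^{-1}\ln\delta^{-1})=o(h^{-\gamma})$. The summand is then $(hM)^{-2}$ times a bounded continuous function of $(y,X_j)$. The measure giving mass $1/M$ to each point $(j/M,X_j)$ converges weakly to $dy$ times the law of $X$.

Since $h^{-2}M^{-1}=h^{-\gamma}$, letting $h\to0$ and then $\delta\to0$ proves Eq. (12).

At $a=0$, rescaling $y$ and exchanging the two integrations gives
$$F(0,\infty)=\mathbb E[X^{1/\alpha}]\int_0^\infty\frac{D(y^\alpha)}{y^2}\,dy=\mathbb E[X^{1/\alpha}]\int_0^\infty\frac{t^{1-1/\alpha}}{e^t-1}\,dt.\tag{13}$$
For the fluctuations, use the first bound in Eq. (5) for $j\le M$ and the second for $j>M$. Both bounds decrease with $\theta$, so
$$\sigma^2=O\big(h^{-2}(1+M^{\alpha-2})\ln M\big)=o(h^{-2\gamma}),\tag{14}$$
because $h^{-2\gamma}=h^{-2}M^{2\alpha-2}$. Equations (11)–(14) establish a sharp transition:
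$$\boxed{\;N_c\sim\Gamma(\gamma)\zeta(\gamma)\,\mathbb E[X^{1/\alpha}]\left(\frac{k_BT}{\Delta}\right)^{\gamma},\qquad\frac{\langle N_0\rangle}{N'}=\left[1-\left(\frac T{T_c}\right)^{\gamma}\right]_++o(1)\;}\tag{15}$$
The second formula holds when $h^\gamma N'$ is bounded below, with $T_c$ defined by equating the leading term of $N_c$ to $N'$. The leading term does not depend on the cutoff.

For example, an isotropic harmonic trap in $d\ge2$ dimensions has $g_j=\binom{j+d-1}{d-1}$, so $\alpha=d$ and $X=1/(d-1)!$. The Bose law $N_c\sim\zeta(d)(k_BT/\hbar\omega)^d$ is replaced by
$$N_c\sim\frac{\Gamma(2-1/d)\,\zeta(2-1/d)}{[(d-1)!]^{1/d}}\left(\frac{k_BT}{\hbar\omega}\right)^{2-1/d}.\tag{16}$$

### C. The distribution function at fixed particle number

The distribution derived in the grand canonical ensemble also describes the canonical gas, on both sides of the transition. The argument is in the spirit of the limit shape theory of partitions [10].

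Suppose that $h^\gamma N'\to\bar N\in(0,\infty)$. The function $F(a,\infty)$ is continuous and decreases strictly to zero in $a$, because $D(x)/x$ is decreasing. If $\bar N\le F(0,\infty)$, let $a$ solve $F(a,\infty)=\bar N$. Otherwise put $a=0$. We claim that, for every $s$,
$$\boxed{\;h^\gamma Y_s\to F(a,s)\quad\text{in canonical probability}\;}\tag{17}$$

If $\bar N>F(0,\infty)$, then $\mathbb P_0(Y\le N')\to1$, and the claim follows from Eqs. (12) and (14).

Otherwise, let $\tilde Y$ be either $Y_s$ or $Y-Y_s$, and let $\tilde F(a)$ be the corresponding limit from Eq. (12). The two limits add up to $\bar N$, and $Y\le N'$. It therefore suffices to exclude, for each $\eta>0$, the event
$$E=\{h^\gamma\tilde Y\le\tilde F(a)-\eta\}.$$
Choose $\tau>0$ with $\tilde F(a+2\tau)\ge\tilde F(a)-\eta/2$. Then choose $a'\in(a,a+\tau)$ so close to $a$ that $\kappa=\bar N-F(a',\infty)>0$ satisfies $2\kappa a'\le\tau\eta/4$. Put $\theta=a'hM$ and $t=\tau hM$.

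Relative to $\mathbb P_\theta$, the canonical law has density proportional to $e^{-\theta(N'-Y)}\mathbf 1_{Y\le N'}$. By Eqs. (12) and (14), $0\le N'-Y\le2\kappa h^{-\gamma}$ with $\mathbb P_\theta$-probability at least $1/2$ for small $h$. The normalized density is thus at most $2e^{2\kappa a'/h}$.

Also,
$$\ln\mathbb E_\theta e^{-t\tilde Y}=-\int_\theta^{\theta+t}\mathbb E_{\theta'}\tilde Y\,d\theta'\le-t\,\mathbb E_{\theta+t}\tilde Y.$$
Markov's inequality gives $\mathbb P_\theta(E)\le\exp[-(\tau\eta/2-o(1))/h]$. The canonical probability of $E$ is then at most $2\exp[-(\tau\eta/4-o(1))/h]\to0$, which proves Eq. (17).

### D. Entropy

Assume in addition that the set $\{j:g_j>0\}$ has natural density $q=\Pr(X>0)$. The entropy of one Bose mode is $\chi(t)=\varphi(t)-\ln(1-e^{-t})$. This function is decreasing, is $O(t^{-1/2})$, and has integral $\pi^2/3$. Under $\mathbb P_0$, level $j$ has entropy $s_j=\sum_{k\le g_j}\chi(khj)$, so
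$$\frac1{hj}\int_{hj}^{g_jhj}\chi\,dt\le s_j\le\frac1{hj}\int_0^{g_jhj}\chi\,dt.$$

For $j\le M$ we have $s_j=O(\sqrt{g_j/hj})$, and for $j>1/h$ we have $s_j=O(e^{-hj/2})$. Each of these ranges contributes $O(1/h)$. In the remaining range, $s_j\le\pi^2/(3hj)$ on a set of density $q$, and $s_j=0$ elsewhere.

For a matching lower bound, keep only the levels with $M/\delta^2\le j\le\delta/h$ and $X_j>\delta$. They satisfy $s_j\ge(hj)^{-1}\int_\delta^{1/\delta}\chi\,dt$, and the set $\{j:X_j>\delta\}$ has lower density at least $\Pr(X>\delta)$. Summing over $j$ and letting $\delta\to0$ gives
$$\sum_js_j\sim q\,\frac{\pi^2}{3h}\ln\frac1{hM}.$$

Now let $N'\ge N_c+2\sigma$, so that $\mathbb P_0(Y\le N')\ge3/4$. Let $I$ be minus the logarithm of the $\mathbb P_0$-probability of a microstate. Then $\mathbb E_0I=\sum_js_j$, and the canonical entropy is
$$S/k_B=\mathbb E_0[I\mid Y\le N']+\ln\mathbb P_0(Y\le N').$$
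Since $I$ is $\beta$ times the energy plus a constant, $\operatorname{Var}_0I=\sum_j\sum_{k\le g_j}\psi(khj)=O(h^{-1}\ln h^{-1})$. By the Cauchy-Schwarz inequality, the conditioning changes the mean of $I$ by only $O(\sqrt{\operatorname{Var}_0I})$. Hence
$$\boxed{\;\frac S{k_B}\sim q\,\frac{\pi^2}3\left(1-\frac1\alpha\right)\frac1h\ln\frac1h\;}\tag{18}$$

## V. The three-dimensional gas

Consider spinless particles with $\varepsilon_p=p^2/2m$ in a periodic cube of side $L$. Then $g_j=r_3(j)$, the number of representations of $j$ as a sum of three squares. Thus $\alpha=3/2$ and $h=\pi\lambda^2/L^2$, where $\lambda=\hbar\sqrt{2\pi\beta/m}$.

### A. The law of the degeneracies

The first assumption of Sec. IV B follows from the mean square theorem [11],
$$\sum_{j\le x}r_3(j)^2\sim\frac{8\pi^4}{21\zeta(3)}x^2.\tag{19}$$

To find the law of $X$, let $\xi_p(z)$ be the density of $|\mathbf x|^2$ at $z\in\mathbb Z_p$, for $\mathbf x$ uniform in $\mathbb Z_p^3$. These are the classical local densities of three squares. For odd $p$, Hensel's lemma shows that the vectors $\mathbf x\not\equiv0\pmod p$ contribute $1+\left(\frac{-z}p\right)p^{-1}$ if $p\nmid z$, and $1-p^{-2}$ if $p\mid z$. The other vectors contribute $p^{-1}\xi_p(z/p^2)$ if $p^2\mid z$, and nothing otherwise. Iterating and averaging over $z$ gives
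$$\mathbb E\,\xi_p^s=\Big(1-\frac1p\Big)\sum_{i\ge0}p^{-2i}\left[\frac12\Big(1+\frac1p\Big)^s+\frac12\Big(1+\frac1p-\frac2{p^{i+1}}\Big)^s+\frac1p\Big(1+\frac1p\Big)^s\Big(1-\frac1{p^{i+1}}\Big)^s\right].\tag{20}$$

For $p=2$, the density is $3/2$ when $z\equiv1,2\pmod4$, is $1$ when $z\equiv3\pmod8$, and vanishes when $z\equiv7\pmod8$. Also $\xi_2(4z)=\xi_2(z)/2$. So $\Pr(\xi_2>0)=5/6$, and for $s>0$,
$$\mathbb E\,\xi_2^s=\frac{\frac12(3/2)^s+\frac18}{1-2^{-2-s}}.\tag{21}$$

All the $\xi_p$ have mean 1. Their second moments are $4/3$ for $p=2$ and $1+1/[p(p+1)]$ for odd $p$. Taking them independent, the product $\xi=\prod_p\xi_p$ converges in $L^2$, with $\mathbb E\xi^2=4\pi^2/[21\zeta(3)]$. The product over odd $p$ is almost surely positive, because its factors are positive and $\sum(\xi_p-1)$ and $\sum(\xi_p-1)^2$ converge almost surely.

The next step is the periodic approximation of Lutsko [12, Lemma 3.1], whose short argument we recall. Counting lattice points in a ball shows that the mean of $r_3(j)/(2\pi\sqrt j)$ over the class $j\equiv z\pmod Q$ is
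$$\xi^{(Q)}(z)=Q^{-2}\,\#\{\mathbf x\bmod Q:|\mathbf x|^2\equiv z\}.$$
By the Chinese remainder theorem, $\xi^{(Q)}$ is the conditional expectation of $\xi$ given the residue modulo $Q$. By Eq. (19), the mean square of $r_3(j)/(2\pi\sqrt j)$ equals $\mathbb E\xi^2$. The mean square of $r_3(j)/(2\pi\sqrt j)-\xi^{(Q)}(j)$ is therefore $\mathbb E\xi^2-\mathbb E(\xi^{(Q)})^2$, which tends to zero along $Q=\operatorname{lcm}(1,\dots,n)$.

Hence the second assumption holds with $X=2\pi\xi$. Moreover $\Pr(X>0)=5/6$, which by the three-square theorem is the density of $\{j:r_3(j)>0\}$. Finally, convergence in $L^1$ gives $\mathbb E\xi^{2/3}=\prod_p\mathbb E\xi_p^{2/3}$.

### B. Condensation

For identical sub-states, Eqs. (15) and (18) become, as $L/\lambda\to\infty$,
$$\boxed{\;N_c\sim C\left(\frac L\lambda\right)^{8/3},\qquad C=\Gamma(\tfrac43)\,\zeta(\tfrac43)\left(\frac2\pi\right)^{2/3}\prod_p\mathbb E\,\xi_p^{2/3}\;}\tag{22}$$
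$$k_BT_c=\frac{2\pi\hbar^2}{mL^2}\left(\frac{N-N_b}C\right)^{3/4},\qquad\frac S{k_B}\sim\frac{5\pi}{27}\left(\frac L\lambda\right)^2\ln\frac L\lambda.\tag{23}$$
The factors of $C$ are Eqs. (20) and (21) at $s=2/3$. The entropy formula applies in the condensed phase, $N'\ge N_c+2\sigma$.

The infrared divergence of Ref. [5] is absent. The levels below $j\approx(L/\lambda)^{4/3}$ have too few sub-states for the large-degeneracy form to apply. Using that form for all levels would give $N_c\propto L^4$, which contradicts Eq. (7). Likewise, the entropy of this gas follows an area law with a logarithmic factor, rather than $S\propto\sqrt N$.

Now let the groups $G_j$ be arbitrary. Equations (6) and (19) give $\sigma^2=O(h^{-2}\ln h^{-1})$, while Eqs. (7) and (22) show that $N_c$ is at least of order $h^{-4/3}$. By Eq. (11), the transition is sharp for **every** choice of groups:
$$\Big\langle\big|N_0-(N-N_b-N_c)_+\big|\Big\rangle=O\Big((L/\lambda)^2\sqrt{\ln(L/\lambda)}\Big),\tag{24}$$
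uniformly in $N$ and in the groups.

Fix $T$, $\Omega$ and the density $\rho=N/L^3$. The background density and the critical density for labeled sub-states are
$$\rho_b=\frac{(2m\Omega)^{3/2}}{6\pi^2\hbar^3},\qquad\rho_c^B=\frac2{\sqrt\pi\,\lambda^3}\int_0^{\beta\Omega}\frac{\sqrt t\,dt}{e^t-1},$$
with $\rho_b=0$ for the unrestricted gas. For $\rho>\rho_b$, every limit point $\nu_0$ of $\langle N_0\rangle/N$ satisfies
$$\boxed{\;\left(1-\frac{\rho_b+\rho_c^B}\rho\right)_+\le\nu_0\le1-\frac{\rho_b}\rho\;}\tag{25}$$
Labeled sub-states attain the lower bound. Identical sub-states attain the upper bound at every temperature, since $N_c/L^3\to0$.

Because $\rho_c^B\to0$ as $T\to0$, all these gases condense at low temperature whenever $\rho>\rho_b$. For $\rho<\rho_b$ the constraint admits no states. The obstruction identified in Ref. [1] thus withholds exactly the fraction $\rho_b/\rho$ from the condensate as $T\to0$, and it does not remove the transition.

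Intermediate groups fill the range between the two extremes. Fix $0<\kappa\le1/2$, divide level $j$ into blocks of $\ell_j=\lceil j^\kappa\rceil$ sub-states with at most one smaller block, and let $G_j$ contain all permutations within blocks. Each block then obeys Eq. (3). Put $J=h^{-1/(1+\kappa)}$.

For $j\le J$ we have $\ell_jhj\le2$, so each sub-state contributes between $\varphi(2)/(hj)$ and $1/(hj)$. The total is of order $h^{-1}J^{1/2}$. For $j>J$, Eq. (4) bounds the occupation by $(g_j/\ell_j+1)\pi^2/(6h^2j^2)$, whose sum is $O(h^{-1}J^{1/2})$. Therefore
$$N_c\asymp(L/\lambda)^{2+1/(1+\kappa)}.\tag{26}$$
Together with the trivial group, this realizes every exponent in $[8/3,3]$.

## VI. Conclusion

The distribution $n^I=n^B+g$ is the largest member of the exact family (8), and the integer partition distribution (9) is the smallest. In a three-dimensional cube, every member has a sharp condensation transition in the canonical ensemble. For identical sub-states, the critical number, the occupation profile and the entropy of the condensed phase have been obtained with their leading constants. This answers the question about the fourth row raised in Ref. [1], and the quantum part of the problem posed in Ref. [5].

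These results concern ideal gases in which only exactly degenerate sub-states are identified, as the twelvefold way prescribes. Equation (11) holds for any spectrum with a nondegenerate ground level, but the exponent $8/3$ and the constant $C$ depend on the degeneracies of the cube. Interactions, and the distinguishable particles of the third row, have not been treated.

## VII. Conflicts of Interest

None.
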